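# Error exponents and exact error asymptotics for the detection of a stationary Gaussian process from noisy irregular samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Gaussian signal is observed in white Gaussian noise at $N$ known random instants and must be distinguished from noise alone. Either hypothesis may serve as the null. Hachem, Moulines and Roueff found the fixed-level error exponents for state-space signals under renewal sampling. We obtain these exponents for every mean-square continuous stationary Gaussian signal and every stationary ergodic sequence of holding times. For renewal sampling we also find the whole trade-off between the two error exponents, with no condition on the spectrum or on the moments of the holding times. Only the absolutely continuous part of the spectrum contributes to this trade-off. Finally, under a Szegő-type summability condition met by every stable state-space model, we determine the minimum Type II error probability itself up to a factor $1+o(1)$.

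## I. Introduction

Sensor networks often have to decide whether a random signal is present after observing it, in noise, at irregularly spaced instants. Error exponents measure how well this can be done from many samples. Hachem, Moulines and Roueff [1] computed them when the signal is the output of a stable and controllable linear stochastic differential equation (SDE) and the instants form a renewal process. Here we consider the following wider setting.

Let $S(t)$ be a stationary Gaussian process in $\mathbb R^d$, and let $(V_n)$ be standard Gaussian noise. The sampling instants are $T_n=I_1+\dots+I_n$, where the *holding times* $I_n$ are nonnegative. Regular, Poisson and Bernoulli sampling are the usual examples. From $(Y_n,T_n)_{n\le N}$ we must choose between

$$\text{noise: } Y_n=V_n,\qquad\qquad \text{signal plus noise: } Y_n=S(T_n)+V_n .$$

As in [1], the *H0-Noise* test takes the first hypothesis as the null, and the *H0-Signal* test takes the second. We write $\beta_N^{\rm n}(\varepsilon)$ and $\beta_N^{\rm s}(\varepsilon)$ for their minimum Type II error probabilities at level $\varepsilon$. The superscript is dropped in statements valid for both.

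At a fixed level, the exponent can be read from the log-likelihood ratio (LLR) $\Lambda_N$ of the null against the alternative. We use the following standard fact (cf. [2]).

**Theorem 1.** *Suppose that $\Lambda_N/N$ converges in law to $\Lambda$ under the null. Suppose that $\mathbb P(\Lambda\le x')<\varepsilon<\mathbb P(\Lambda<x'')$ whenever $x'<x<x''$. Then $-N^{-1}\log\beta_N(\varepsilon)\to x$.*

Indeed, accepting the null when $\Lambda_N>Nx'$ has level at most $\varepsilon$ for large $N$, and Type II error at most $e^{-Nx'}$. Conversely, every test of level $\varepsilon$ has Type II error at least $e^{-Nx''}\{\mathbb P_0(\Lambda_N\le Nx'')-\varepsilon\}$.

The closest earlier work is [1], which proves $\log\beta_N(\varepsilon)=-N\xi+o(N)$ through the ergodicity of the Kalman filter. It extends results on scalar Gauss–Markov signals under regular sampling [3], periodic sampling [4], and noiseless renewal sampling [5]. For ergodic observations under renewal sampling, the existence of the H0-Signal exponent can also be drawn from Barron's theorem [6]. On a regular grid, Toeplitz methods give Chernoff and Hoeffding exponents and sharp large deviations for Gaussian processes under regularity assumptions [7]–[9]. Expansions of $\log\beta_N(\varepsilon)$ up to $o(1)$ are known for independent observations [10], [11], and second-order expansions for finite Markov chains [12]. We know of no result on exponentially small levels, or on terms beyond the first, for noisy random sampling.

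We improve the main theorems of [1] in three directions.

- Theorem 2 removes the Markov, controllability and renewal hypotheses.
- Theorem 3 treats all levels $\varepsilon=e^{-rN}$, $r>0$, for every signal and every renewal process.
- Theorem 4 replaces the error $o(N)$ by $o(1)$, in a class that contains the whole model of [1].

The proofs do not use the Kalman filter. They compare the covariance matrix of the samples with its diagonal blocks.

Section II states the results and Section III proves them. Section IV discusses particular cases and the sharpness of the hypotheses. The appendices contain two matrix lemmas, a limit theorem for traces, and the proofs for Section IV.

## II. The Error Exponents

**Assumption 1.**

(i) $S$ is a centered, stationary, mean-square continuous Gaussian process. Its covariance is $K(t)=\mathbb E[S(t)S(0)^{\rm T}]=\int e^{i\omega t}M(d\omega)$, and $P=\operatorname{tr}K(0)>0$.

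(ii) $(I_n)$ is nonnegative, stationary and ergodic.

(iii) The $V_n$ are i.i.d. $\mathcal N(0,1_d)$, and $S$, $(I_n)$, $(V_n)$ are independent.

For a set $J$ of indices, put $R_J=[K(T_i-T_k)]_{i,k\in J}$, and let $R_N=R_{\{1,\dots,N\}}$. This matrix has trace $NP$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues, and set $\nu_N=N^{-1}\sum_{i\le Nd}\delta_{\lambda_i}$. We write $R^{\rm ac}_J$ for the matrix built from the absolutely continuous part $M_{\rm ac}$ of $M$. Schatten norms are denoted by $\|\cdot\|_p$.

Let $\mathbb P_{\rm n}$ and $\mathbb P_{\rm s}$ be the laws of the data under the two hypotheses. Given the instants, $Y=(Y_1,\dots,Y_N)$ has density $p_{\rm n}=\mathcal N(0,1)$ or $p_{\rm s}=\mathcal N(0,1+R_N)$. Hence

$$\ell_N:=\log\frac{p_{\rm n}}{p_{\rm s}}=\frac12\log\det(1+R_N)-\frac12Y^{\rm T}R_N(1+R_N)^{-1}Y .$$

The LLR $\Lambda_N$ is $\ell_N$ for the H0-Noise test and $-\ell_N$ for the H0-Signal test. Diagonalizing $R_N$ shows that, under the null,

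$$\Lambda_N\overset{\rm law}{=}\operatorname{tr}f(R_N)+\frac12\sum_i a(\lambda_i)(Z_i^2-1).\tag{1}$$

Here the $Z_i$ are i.i.d. $\mathcal N(0,1)$ and independent of the instants, and

$$\begin{aligned}
&\text{H0-Noise:}&& f(\lambda)=\tfrac12\Big(\log(1+\lambda)-\frac{\lambda}{1+\lambda}\Big),&& a(\lambda)=-\frac{\lambda}{1+\lambda},\\
&\text{H0-Signal:}&& f(\lambda)=\tfrac12\big(\lambda-\log(1+\lambda)\big),&& a(\lambda)=\lambda .
\end{aligned}$$

**Proposition 1.** *Under Assumption 1, there are a deterministic measure $\nu$ of mass $d$ and constants $w_1\ge w_2\ge\dots\ge0$ such that, almost surely, $\nu_N\to\nu$ weakly and $\lambda_j/N\to w_j$ for every $j$. Moreover $\int\lambda\,d\nu+\sum_jw_j\le P$.*

Let $q_\varepsilon$ be the $\varepsilon$-quantile of $W=\sum_jw_j(Z_j^2-1)$.

**Theorem 2 (fixed level).** *Under Assumption 1, for every $\varepsilon\in(0,1)$,*

$$-\frac1N\log\beta^{\rm n}_N(\varepsilon)\to\xi_{\rm n}=\frac12\int\Big(\log(1+\lambda)-\frac\lambda{1+\lambda}\Big)d\nu,$$

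$$-\frac1N\log\beta^{\rm s}_N(\varepsilon)\to\xi_{\rm s}(\varepsilon)=\frac12\Big(P-\int\log(1+\lambda)\,d\nu+q_\varepsilon\Big)>0 .$$

*The second exponent is independent of $\varepsilon$ if $w_1=0$, and strictly increasing in $\varepsilon$ otherwise.*

At exponentially small levels, rare sampling patterns matter, so we must specify their probabilities.

**Assumption 2.** The $I_n$ are i.i.d. with law $\tau$, and $\tau(\{0\})<1$.

For $\alpha\in[0,1]$ define

$$\psi_\alpha(R)=\tfrac12\operatorname{tr}\big[\log(1+\alpha R)-\alpha\log(1+R)\big],\qquad\text{so that}\quad\int p_{\rm n}^\alpha p_{\rm s}^{1-\alpha}\,dy=e^{-\psi_\alpha(R_N)}.$$

**Theorem 3 (exponentially small levels).** *Under Assumptions 1 and 2, the limit*

$$\mathcal C(\alpha)=\lim_{N\to\infty}-\frac1N\log\mathbb E\,e^{-\psi_\alpha(R_N)}$$

*exists and depends only on $M_{\rm ac}$ and $\tau$. For every $r>0$,*

$$-\frac1N\log\beta_N^{\rm n}(e^{-rN})\to\sup_{0\le\alpha<1}\frac{\mathcal C(\alpha)-\alpha r}{1-\alpha},\qquad
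-\frac1N\log\beta_N^{\rm s}(e^{-rN})\to\sup_{0<\alpha\le1}\frac{\mathcal C(\alpha)-(1-\alpha)r}{\alpha}.$$

*The minimum sum of the two error probabilities has exponent $\max_\alpha\mathcal C(\alpha)$.*

The last result requires short memory.

**Assumption 3.** The numbers $k_n=\big(\mathbb E\|K(T_n)\|_2^6\big)^{1/3}$ satisfy $\sum_n n\,k_n<\infty$.

**Theorem 4 (exact asymptotics).** *Let Assumptions 1–3 hold, and consider either test. There are real constants $b$, $\kappa$ and $\mathcal V>0$ such that, under the null,*

$$\mathbb E\Lambda_N=N\xi+b+o(1),\qquad \operatorname{Var}\Lambda_N=N\mathcal V+o(\sqrt N),\qquad \mathbb E(\Lambda_N-\mathbb E\Lambda_N)^3=N\kappa+o(N).$$

*Here $\xi=\int f\,d\nu>0$ is the exponent of Theorem 2. Let $\Phi$ be the standard normal distribution function, $\varepsilon\in(0,1)$, and $z=\Phi^{-1}(\varepsilon)$. Then*

$$-\log\beta_N(\varepsilon)=N\xi+z\sqrt{N\mathcal V}+\frac12\log(2\pi N\mathcal V)+b+\frac{z^2}{2}+\frac{\kappa\,(z^2-1)}{6\mathcal V}+o(1).\tag{2}$$

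The proof gives

$$\mathcal V=\frac12\int a^2\,d\nu+\lim_N N^{-1}\operatorname{Var}\operatorname{tr}f(R_N).$$

The second term is the contribution of the randomness of the instants.

## III. Proofs

The letters $C$ and $c$ denote positive constants that may change from line to line. We begin with two comparisons between $R_N$ and its diagonal blocks.

The first holds for every signal. It uses the "low rank plus small norm" principle of Toeplitz theory [13]. Let $\mathcal G$ be the set of nondecreasing $1$-Lipschitz functions $g$ on $[0,\infty)$ with $0\le g(\lambda)\le\log(1+\lambda)$. Given $m$, cut $\{1,\dots,N\}$ into consecutive blocks $J_1,J_2,\dots$ of length $m$, the last one possibly shorter.

**Lemma 1.**

*(a) There are numbers $\eta_m\to0$ such that, for all $N$, all instants and all $g\in\mathcal G$,*
$$\Big|\operatorname{tr}g(R_N^{\rm ac})-\sum_j\operatorname{tr}g(R^{\rm ac}_{J_j})\Big|\le N\eta_m .$$

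*(b) For each $L>0$, we have $\operatorname{tr}g(R_N)-\operatorname{tr}g(R_N^{\rm ac})=o(N)$, uniformly over $g\in\mathcal G$ and over instants with $T_N\le LN$.*

*Proof.* With $v(\omega)=(e^{i\omega T_n})_{n\le N}$ we have $|v(\omega)|^2=N$ and

$$R_N=\int v(\omega)v(\omega)^*\otimes M(d\omega).\tag{3}$$

(a) Fix $\eta>0$, and let $\Sigma$ be the density of $M_{\rm ac}$. Convolve $\Sigma$ with a narrow Cauchy kernel and discretize the convolution. This gives a finite sum

$$\Sigma'(\omega)=\sum_l\frac{u/\pi}{u^2+(\omega-\omega_l)^2}\,M_l,\qquad M_l\ge0,\qquad \int\|\Sigma-\Sigma'\|_1\,d\omega\le\eta .$$

By (3), the associated Hermitian matrices satisfy $\|R_J^{\rm ac}-R_J'\|_1\le\eta|J|$.

The covariance of $\Sigma'$ is $\sum_le^{(i\omega_l-u)t}M_l$ for $t\ge0$. Each exponential factorizes across a cut of the index set. So the off-diagonal block of $R'$ at any cut has rank at most some $r_0$ that depends only on $\Sigma'$.

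There are at most $N/m$ cuts. Hence $R_N^{\rm ac}-\bigoplus_jR^{\rm ac}_{J_j}$ is the sum of a matrix of rank at most $2r_0N/m$ and a matrix of trace norm at most $2\eta N$. Apply Lemma 4 of Appendix A, then let $m\to\infty$ and $\eta\to0$.

(b) Let $M_{\rm sing}=M-M_{\rm ac}$. There is a finite union $U$ of intervals, of total length at most $\eta^2/L$, with $\operatorname{tr}M_{\rm sing}(U^c)\le\eta$. Divide $U$ into at most $\eta N+O(1)$ intervals of length at most $\eta/(LN)$.

On each of these intervals, replace $v(\omega)$ in (3) by its value at one point. This moves $v$ by at most $\eta\sqrt N$, and $vv^*$ by at most $2\eta N$ in trace norm. Thus $R_N-R_N^{\rm ac}$ is within $(2P+1)\eta N$, in trace norm, of a matrix of rank at most $d\eta N+O(1)$. Lemma 4 concludes. ∎

The second comparison is a trace version of the IMS localization formula [14]. Its case $J_2=\emptyset$ is a bound of the Laptev–Safarov type [15].

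**Lemma 2.** *Let $\phi'$ be Lipschitz on $[0,\infty)$, and put $F_J=\operatorname{tr}\phi(R_J)$. Let $J$ be the disjoint union of $J_1,J_2,J_3$. Let $\theta:J\to\mathbb R$ equal $0$ on $J_1$ and $\pi/2$ on $J_3$. Then*

$$|F_J+F_{J_2}-F_{J_1\cup J_2}-F_{J_2\cup J_3}|\le2\operatorname{Lip}(\phi')\,\Theta,\qquad \Theta=\sum_{i,k\in J}(\theta_i-\theta_k)^2\|K(T_i-T_k)\|_2^2 .$$

*Proof.* Let $i,k$ now index the scalar entries of $R=R_J$, and regard $\theta$ as a diagonal matrix. Then $\Theta=\|[R,\theta]\|_2^2$.

The matrix $R_{J_1\cup J_2}\oplus R_{J_2\cup J_3}$ is the compression of $R\otimes1_2$ to the span of the vectors $e_i\otimes(1,0)$, $i\in J_1\cup J_2$, and $e_i\otimes(0,1)$, $i\in J_2\cup J_3$. Another orthonormal basis of this span is

$$e_i\otimes(\cos\theta_i,\sin\theta_i),\quad i\in J,\qquad\text{and}\qquad e_i\otimes(-\sin\theta_i,\cos\theta_i),\quad i\in J_2 .$$

In this basis the compression is a matrix $B$. Its two diagonal blocks have entries $R_{ik}\cos(\theta_i-\theta_k)$, and its off-diagonal blocks have entries $\pm R_{ik}\sin(\theta_i-\theta_k)$.

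Put $A=R_J\oplus R_{J_2}$. Since $(1-\cos x)^2+\sin^2x\le x^2$, we have $\|B-A\|_2^2\le2\Theta$. Lemma 3 of Appendix A then gives

$$|\operatorname{tr}[\phi(B)-\phi(A)-\phi'(A)(B-A)]|\le\operatorname{Lip}(\phi')\,\Theta .$$

Only the diagonal blocks contribute to $\operatorname{tr}[\phi'(A)(B-A)]$. The first contributes, in absolute value, at most

$$\frac12\sum_{i,k}|\phi'(R)_{ik}|\,|R_{ik}|\,(\theta_i-\theta_k)^2\le\frac12\|[\phi'(R),\theta]\|_2\,\|[R,\theta]\|_2\le\frac12\operatorname{Lip}(\phi')\,\Theta .$$

The last inequality is checked entrywise in an eigenbasis of $R$. The second block obeys the same bound. ∎

### Proof of Proposition 1 and Theorem 2

Let $J$ be the union of adjacent intervals $J_1,J_2$, and put $A=R_{J_1}\oplus R_{J_2}$. Then $\operatorname{tr}[\phi'(A)(R_J-A)]=0$. By Lemma 3, $J\mapsto\operatorname{tr}\phi(R_J)$ is therefore subadditive for every concave differentiable $\phi$.

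Next write $R_J=\Gamma^{\rm T}\Gamma$ with $\Gamma=[\Gamma_1\ \Gamma_2]$. The nonzero eigenvalues of $R_J$ are those of $\Gamma_1\Gamma_1^{\rm T}+\Gamma_2\Gamma_2^{\rm T}$. By Ky Fan's inequality [16], the sum of the $k$ largest eigenvalues is subadditive too.

Apply Kingman's subadditive ergodic theorem [17] to these sums, and to $\phi(\lambda)=1-e^{-s\lambda}$ for rational $s>0$. Almost surely, each $\lambda_j/N$ and each of these Laplace transforms of $\nu_N$ converges to a constant. Since $\int\lambda\,d\nu_N=P$, the $\nu_N$ are tight. Hence $\nu_N\to\nu$, and $\int g\,d\nu_N\to\int g\,d\nu$ for every continuous $g=o(\lambda)$.

Deleting the $k$ largest eigenvalues does not change the weak limit. Fatou's lemma thus gives $\int\lambda\,d\nu\le P-\sum_{j\le k}w_j$. This proves Proposition 1.

For the H0-Noise test, the sum in (1) is centered and has variance at most $Nd/2$. So $\Lambda_N/N\to\xi_{\rm n}$ in probability.

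For the H0-Signal test, $N^{-1}\operatorname{tr}f(R_N)\to\frac12\big(P-\int\log(1+\lambda)d\nu\big)$. Since $\lambda_j/N\le P/j$, dominated convergence gives $\sum_j(\lambda_j/N-w_j)^2\to0$. Therefore $N^{-1}\sum_j\lambda_j(Z_j^2-1)\to W$ in probability.

If $w_1=0$, then $W=0$. Otherwise $W$ has a continuous distribution function, strictly increasing on its support $[-\sum_j w_j,\infty)$. Theorem 1 applies in both cases.

Finally, by Proposition 1,

$$2\xi_{\rm s}(\varepsilon)\ge\int(\lambda-\log(1+\lambda))\,d\nu+\Big(q_\varepsilon+\sum_jw_j\Big).$$

The right side is positive unless $w_1=0$ and $\nu=d\,\delta_0$. In that case $2\xi_{\rm s}=P>0$. ∎

### Proof of Theorem 3

Write $\psi'_\alpha=\partial_\alpha\psi_\alpha$. The function $\lambda\mapsto\psi_\alpha(\lambda)$ belongs to $\mathcal G$, and

$$\psi'_\alpha(\lambda)=\frac12\Big(\frac{\lambda}{1+\alpha\lambda}-\log(1+\lambda)\Big),\qquad|\psi'_\alpha(\lambda)|\le\frac\lambda2 .$$

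For $\alpha\ge\alpha_0>0$, the function $\alpha_0\lambda/(1+\alpha\lambda)$ also belongs to $\mathcal G$. So Lemma 1 applies to $\psi'_\alpha$, with its errors multiplied by $1/\alpha_0$.

*Existence of the limit.* Set

$$\mathcal C^{(N)}(\alpha)=-\frac1N\log\mathbb E\,e^{-\psi_\alpha(R_N)},\qquad
\mathcal C_{m,L}(\alpha)=-\frac1m\log\mathbb E\big[e^{-\psi_\alpha(R_m^{\rm ac})};\,I_1,\dots,I_m\le L\big].$$

These functions are $P/2$-Lipschitz in $\alpha$, and $\mathcal C_{m,L}\to\mathcal C_{m,\infty}$ uniformly as $L\to\infty$.

Since $R_N\ge R_N^{\rm ac}$, Lemma 1(a) and the independence of the blocks give

$$\liminf_N\mathcal C^{(N)}\ge\mathcal C_{m,\infty}-\eta_m .$$

Restricting the expectation to $\{I_1,\dots,I_N\le L\}$ and using both parts of Lemma 1 gives

$$\limsup_N\mathcal C^{(N)}\le\mathcal C_{m,L}+\eta_m .$$

Let $L\to\infty$ and then $m\to\infty$. The limit $\mathcal C$ exists, and

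$$\sup_\alpha|\mathcal C-\mathcal C_{m,\infty}|\le\eta_m .\tag{4}$$

In particular, $\mathcal C$ depends only on $M_{\rm ac}$ and $\tau$. It is $P/2$-Lipschitz and vanishes at $0$ and $1$.

*Achievability.* By Markov's inequality,

$$\mathbb P_{\rm n}(\ell_N\le Nx)\le e^{-N(\mathcal C^{(N)}(\alpha)-(1-\alpha)x)},\qquad \mathbb P_{\rm s}(\ell_N>Nx)\le e^{-N(\mathcal C^{(N)}(\alpha)+\alpha x)}.$$

Choose $x$ so that one bound equals $e^{-rN}$, or take $x=0$. This gives the three lower bounds on the exponents.

*Converse.* For a given test, let $\pi_{\rm n}$ and $\pi_{\rm s}$ be its error probabilities under noise and under signal plus noise. It suffices to prove the following claim. Suppose that

$$\alpha e_{\rm n}+(1-\alpha)e_{\rm s}\ge\mathcal C(\alpha)+5\delta\quad\text{for all }\alpha\in[0,1],\tag{5}$$

with $\delta>0$. Then, for large $N$, no test has both $\pi_{\rm n}\le e^{-Ne_{\rm n}}$ and $\pi_{\rm s}\le e^{-Ne_{\rm s}}$. Indeed, by continuity, (5) holds for some $\delta$ whenever a proposed exponent exceeds the value stated in the theorem.

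We use a change of measure in the manner of Hoeffding [18], applied to the instants as well as to the observations. Note that (5) gives $e_{\rm n},e_{\rm s}\ge5\delta$. Fix $\alpha_0\in(0,1/2)$ with $\alpha_0P\le\delta$. Choose $m$, then $L$, so that $\eta_m<\alpha_0\delta$ and $\mathcal E=\mathcal C_{m,L}$ is uniformly within $\delta$ of $\mathcal C$.

Let $\alpha$ maximize the smooth function $\mathcal E(\alpha)-\alpha e_{\rm n}-(1-\alpha)e_{\rm s}$ on $[\alpha_0,1-\alpha_0]$. At this point,

$$\mathcal E+(1-\alpha)\mathcal E'\le e_{\rm n}-3\delta,\qquad \mathcal E-\alpha\mathcal E'\le e_{\rm s}-3\delta .\tag{6}$$

To check the first inequality, suppose that $\alpha<1-\alpha_0$. Then $\mathcal E'\le e_{\rm n}-e_{\rm s}$, and (5) gives the bound. If $\alpha=1-\alpha_0$, the left side is at most $\delta+\alpha_0P\le2\delta$. The second inequality is symmetric.

Let $N$ be a multiple of $m$, and define a law $\tilde{\mathbb P}$ as follows. The blocks $(I_n)_{n\in J_j}$ are i.i.d., with density

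$$\exp\{m\mathcal E(\alpha)-\psi_\alpha(R^{\rm ac}_{J_j})\}\,\mathbf 1\{I_n\le L,\ n\in J_j\}$$

with respect to $\tau^{\otimes m}$. Given the instants, $Y$ has density $p_{\rm n}^\alpha p_{\rm s}^{1-\alpha}e^{\psi_\alpha(R_N)}$. Under $\tilde{\mathbb P}$ we have $T_N\le LN$. For large $N$, Lemma 1 therefore gives

$$\frac1N\log\frac{d\tilde{\mathbb P}}{d\mathbb P_{\rm n}}\le\mathcal E+\delta-(1-\alpha)\frac{\ell_N}N,\qquad
\frac1N\log\frac{d\tilde{\mathbb P}}{d\mathbb P_{\rm s}}\le\mathcal E+\delta+\alpha\frac{\ell_N}N .\tag{7}$$

Given the instants, $\ell_N$ has mean $-\psi'_\alpha(R_N)$ under $\tilde{\mathbb P}$, and variance

$$\frac12\sum_i\frac{\lambda_i^2}{(1+\alpha\lambda_i)^{2}}\le\frac{Nd}{2\alpha_0^2}.$$

By Lemma 1 again, $\psi'_\alpha(R_N)$ is within $N\delta$ of $\sum_j\psi'_\alpha(R_{J_j}^{\rm ac})$ for large $N$. These summands are bounded and i.i.d., with mean $m\mathcal E'(\alpha)$. Thus $|\ell_N/N+\mathcal E'|\le\delta+o(1)$ in $\tilde{\mathbb P}$-probability.

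By (6), the right sides in (7) are at most $e_{\rm n}-\delta/2$ and $e_{\rm s}-\delta/2$ with $\tilde{\mathbb P}$-probability tending to one. Hence every test satisfies

$$e^{N(e_{\rm n}-\delta/2)}\pi_{\rm n}+e^{N(e_{\rm s}-\delta/2)}\pi_{\rm s}\ge1-o(1).$$

A test based on $N$ samples is also a test based on $m\lceil N/m\rceil$ samples. The claim follows for all large $N$. ∎

### Proof of Theorem 4

We use Theorem 5 of Appendix B, which is deduced there from Lemma 2. Put

$$F_N=\operatorname{tr}f(R_N),\qquad G_N=F_N-\mathbb EF_N,\qquad v_N=\tfrac12\operatorname{tr}a(R_N)^2 .$$

Both $f$ and $a^2$ have Lipschitz derivatives.

*Moments.* Theorem 5(d) gives $\int\lambda\,d\nu=P$. Hence $w_1=0$ and $\nu\ne d\,\delta_0$. So $\xi=\int f\,d\nu$ is the exponent of Theorem 2, and it is positive.

Let $\sigma^2,\kappa_f$ be the constants of Theorem 5 for $\phi=f$. By polarization, $N^{-1}\operatorname{Cov}(F_N,v_N)$ has a limit $c_0$. By (1), $\Lambda_N$ has

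- mean $\mathbb EF_N$;
- variance $\mathcal V_N=\mathbb EG_N^2+\mathbb Ev_N$;
- third central moment $\mathbb EG_N^3+3\operatorname{Cov}(F_N,v_N)+\mathbb E\operatorname{tr}a(R_N)^3$.

The three moment expansions follow from Theorem 5(b) and (d), with

$$\mathcal V=\sigma^2+\frac12\int a^2d\nu>0,\qquad\kappa=\kappa_f+3c_0+\int a^3d\nu .$$

*Characteristic function.* Let $t=s/\sqrt N$ and $\chi_N(s)=\mathbb E\,e^{it(\Lambda_N-\mathbb E\Lambda_N)}$. By (1), $\chi_N(s)=\mathbb E[e^{itG_N}e^{\zeta}]$, where $\zeta=\sum_jh(t\,a(\lambda_j))$ and, for all real $x$,

$$h(x)=-\tfrac12\log(1-ix)-\tfrac{ix}2=-\tfrac{x^2}4+\tfrac{(ix)^3}6+O\big(|x|^3\min(1,|x|)\big).$$

Put $\zeta_0=-t^2\mathbb Ev_N/2$, and let $u_N$ be as in Theorem 5(c). Then

$$\chi_N(s)-e^{-t^2\mathcal V_N/2}=e^{\zeta_0}u_N(t)+\mathbb E\big[e^{itG_N}(e^\zeta-e^{\zeta_0})\big],\tag{8}$$

$$\sqrt N(\zeta-\zeta_0)=-\frac{s^2}2\,\frac{v_N-\mathbb Ev_N}{\sqrt N}+\frac{(is)^3}6\int a^3d\nu_N+O\Big(|s|^3\!\int|a|^3\min(1,|ta|)\,d\nu_N\Big).\tag{9}$$

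Fix $s$. By Theorem 5(a) and (d), the right side of (9) is uniformly integrable, and its last term tends to $0$ in $L^1$. The ratio $(e^\zeta-e^{\zeta_0})/(\zeta-\zeta_0)$ is bounded by $1$, and converges in probability to $\lim e^{\zeta_0}$.

Apply Theorem 5(c) to linear combinations of $f$ and $a^2$. It shows that $(G_N,v_N-\mathbb Ev_N)/\sqrt N$ is asymptotically jointly Gaussian. Consequently,

$$N^{-1/2}\,\mathbb E[e^{itG_N}(v_N-\mathbb Ev_N)]\to is\,c_0\,e^{-\sigma^2s^2/2}.$$

Inserting these facts in (8), we obtain

$$\sqrt N\big(\chi_N(s)-e^{-t^2\mathcal V_N/2}\big)\to\frac{(is)^3}6\,\kappa\,e^{-\mathcal Vs^2/2}.\tag{10}$$

We next dominate the left side of (10). Let $y_N=\sum_j\lambda_j^2/(1+\lambda_j)^2$. In both tests, $a(\lambda)^2\ge\lambda^2/(1+\lambda)^2\in[0,1]$. Concavity of the logarithm then gives

$$|e^\zeta|=\prod_j\big(1+t^2a(\lambda_j)^2\big)^{-1/4}\le(1+t^2)^{-y_N/4}.$$

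By Theorem 5 and Chebyshev's inequality, $y_N\ge cN$ outside an event of probability $O(1/N)$. Fix $A>0$. Off that event, $|e^\zeta|$ and $e^{\zeta_0}$ are at most $e^{-c_As^2}$ for $|s|\le A\sqrt N$.

In (8), use $|e^\zeta-e^{\zeta_0}|\le|\zeta-\zeta_0|\max(|e^\zeta|,e^{\zeta_0})$. On the exceptional event, when $|s|>1$, use the bound $2$ instead. For $|s|\le A\sqrt N$ we get

$$\sqrt N\,\big|\chi_N(s)-e^{-t^2\mathcal V_N/2}\big|\le C_A(s^2+|s|^3)e^{-c_As^2}+CN^{-1/2}\mathbf 1\{|s|>1\}.\tag{11}$$

Esseen's smoothing inequality [19, XVI.3] bounds the uniform distance between a distribution function and an Edgeworth approximant $\Psi$ by

$$\frac1\pi\int_{-B}^B|\chi_N(s)-\hat\Psi(s)|\frac{ds}{|s|}+\frac{24\sup|\Psi'|}{\pi B}.$$

Take $B=A\sqrt N$ and $\hat\Psi(s)=e^{-t^2\mathcal V_N/2}\big(1+\kappa(is)^3/(6\sqrt N)\big)$. By (10), (11) and dominated convergence, the integral is $o(N^{-1/2})$. Let $A\to\infty$ and use $\mathcal V_N/N=\mathcal V+o(N^{-1/2})$. Uniformly in $x$,

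$$\mathbb P_0\Big(\frac{\Lambda_N-\mathbb E\Lambda_N}{\sqrt{N\mathcal V}}\le x\Big)=\Phi(x)-\frac{\kappa\,(x^2-1)\,\Phi'(x)}{6\mathcal V^{3/2}\sqrt N}+o(N^{-1/2}).\tag{12}$$

*The optimal test.* The law of $\Lambda_N$ is continuous. The Neyman–Pearson test accepts the null when $\Lambda_N>\gamma_N$, where $\mathbb P_0(\Lambda_N\le\gamma_N)=\varepsilon$. Inverting (12) gives

$$\gamma_N=N\xi+b+z\sqrt{N\mathcal V}+\frac{\kappa(z^2-1)}{6\mathcal V}+o(1).$$

The Type II error probability is

$$\beta_N(\varepsilon)=\mathbb E_0[e^{-\Lambda_N};\Lambda_N>\gamma_N]=e^{-\gamma_N}\int_0^\infty e^{-u}\,\mathbb P_0(\gamma_N<\Lambda_N\le\gamma_N+u)\,du .\tag{13}$$

By (12), $\sqrt{N\mathcal V}$ times the last probability tends to $u\,\Phi'(z)$, and is at most $C(1+u)$. Hence $\beta_N(\varepsilon)\sim e^{-\gamma_N}\Phi'(z)/\sqrt{N\mathcal V}$, which is (2). ∎

## IV. Particular Cases, Discussion

The propositions of this section are proved in Appendix C.

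### State-space signals

Let $\bar K(t)=\sup_{u\ge t}\|K(u)\|_2$. If

$$\int_0^\infty t\,\bar K(t)^2\,dt<\infty,$$

then Assumption 3 holds for every $\tau\neq\delta_0$. Indeed, $\mathbb P(T_n\le cn)\le e^{-cn}$ for some $c>0$, so $k_n\le\bar K(cn)^2+\bar K(0)^2e^{-cn/3}$.

The output of a stable linear SDE has an exponentially decaying covariance. Theorems 2–4 therefore apply to every nonzero signal of [1], controllable or not.

Put $\mathcal I(s)=\int\log(1+s\lambda)\,d\nu=\lim N^{-1}\log\det(1+sR_N)$. The two exponents of [1] become

$$\xi_{\rm n}=\tfrac12\big(\mathcal I(1)-\mathcal I'(1)\big),\qquad\xi_{\rm s}=\tfrac12\big(P-\mathcal I(1)\big).$$

In this model the off-diagonal blocks of $R_N$ have bounded rank. So (4) holds with $\eta_m=O(m^{-1}\log m)$, and $\mathcal C$ can be computed from finite blocks with a controlled error.

### The three parts of the spectrum

**Proposition 2.** *Let Assumption 1 hold.*

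*(a) Under Assumption 2, $\xi_{\rm s}(\varepsilon)$ is independent of $\varepsilon$ if and only if $M$ has no atom.*

*(b) If $M_{\rm ac}\ne0$ and $\mathbb P(I_1>0)>0$, then $\xi_{\rm n}>0$. If Assumption 2 also holds, then $\mathcal C>0$ on $(0,1)$.*

*(c) If $\mathbb EI_1<\infty$, then $\nu$ depends on the signal only through $M_{\rm ac}$. In particular, $\xi_{\rm n}=0$ when $M_{\rm ac}=0$.*

For example, take a scalar Gaussian sinusoid of nonzero frequency under Poisson sampling. Then $\nu=\delta_0$ and $w_1=w_2=P/2$, so $\xi_{\rm s}(\varepsilon)=-\frac P2\log(1-\varepsilon)$. The independence of the level found in [1] thus fails for general signals.

The finite mean in (c) cannot be dropped. By Salem's theorem (see [20]), there is a nonzero symmetric singular measure $M$ with $|K(t)|\le C|t|^{-1/4}$. Let $\tau$ be positive stable of index $1/5$. Then $T_n$ has the law of $n^5T_1$, and $T_1$ has finite negative moments. Hence $k_n=O(n^{-5/2})$, and Theorem 4 gives $\xi_{\rm n}>0$. Yet $\mathcal C\equiv0$ by Theorem 3. This signal has a positive exponent at every fixed level, and exponent zero at every exponentially small level.

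### Regular sampling

For $T_n=nh$, Assumption 3 reads $\sum_nn\|K(nh)\|_2^2<\infty$. This is the condition of the strong Szegő theorem, and it cannot be weakened in Theorem 4.

**Proposition 3.** *Let Assumption 1 hold with $T_n=nh$. Suppose that the eigenvalues of $R_N$ are bounded uniformly in $N$, and that $\sum_nn\|K(nh)\|_2^2=\infty$. Then, for every real $\xi$, the sequence $-\log\beta_N^{\rm s}(1/2)-N\xi-\frac12\log N$ is unbounded.*

We do not claim that Assumption 3 is necessary under random sampling. We also do not treat levels that tend to one.

## Appendix

### A. Technical lemmas

**Lemma 3.** *Let $A,B\ge0$ be real symmetric matrices with orthonormal eigenpairs $(x_j,u_j)$ and $(y_l,v_l)$. Put $p_{jl}=\langle u_j,v_l\rangle^2$. For differentiable $\phi$,*

$$\operatorname{tr}[\phi(B)-\phi(A)-\phi'(A)(B-A)]=\sum_{j,l}p_{jl}\,[\phi(y_l)-\phi(x_j)-\phi'(x_j)(y_l-x_j)].$$

*Moreover, $\|B-A\|_2^2=\sum_{j,l}p_{jl}(y_l-x_j)^2$.*

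*Proof.* Expand each term using $\operatorname{tr}[g(A)h(B)]=\sum_{j,l}p_{jl}\,g(x_j)h(y_l)$. ∎

**Lemma 4.** *Let $A,B\ge0$ have traces at most $NP$. Suppose that $A-B$ is the sum of a Hermitian matrix of rank at most $\eta N$ and a Hermitian matrix of trace norm at most $\eta N$. Then, for $g\in\mathcal G$,*

$$|\operatorname{tr}g(A)-\operatorname{tr}g(B)|\le N\eta\,\{1+(1+P)\log(1+1/\eta)\}.$$

*Proof.* Put $\tilde g(\lambda)=g(\min(\lambda_+,1/\eta))$ for real $\lambda$. By interlacing, the low-rank term changes $\operatorname{tr}\tilde g$ by at most $\eta N\log(1+1/\eta)$. By Lidskii's inequality [16], the other term changes it by at most $\eta N$. Finally, $0\le g(\lambda)-\tilde g(\lambda)\le\lambda\eta\log(1+1/\eta)$ for $\lambda\ge0$. ∎

### B. A limit theorem for traces

Central limit theorems for traces of functions of random Schrödinger operators are proved in [21]. We need a finer statement, for unbounded matrices of infinite range. The recursion below is in the spirit of the contraction method [22].

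**Theorem 5.** *Let Assumptions 1–3 hold, and let $\phi'$ be Lipschitz on $[0,\infty)$. Put $F_N=\operatorname{tr}\phi(R_N)$, $G_N=F_N-\mathbb EF_N$ and $\sigma_N^2=\mathbb EG_N^2$. There are constants $\mu,b,\sigma^2,\kappa_\phi$ such that the following hold.*

*(a) $\|G_N\|_{L^3}\le C\sqrt N$.*

*(b) $\mathbb EF_N=N\mu+b+o(1)$, $\ \sigma_N^2=N\sigma^2+o(\sqrt N)$, and $\mathbb EG_N^3=N\kappa_\phi+o(N)$.*

*(c) The function $u_N(t)=\mathbb E\,e^{itG_N}-e^{-\sigma_N^2t^2/2}$ satisfies $|u_N(t)|\le CN|t|^3$. For every real $s$,*
$$\sqrt N\,u_N(s/\sqrt N)\to\tfrac16(is)^3\kappa_\phi\,e^{-\sigma^2s^2/2}.$$

*(d) For continuous $g=O(1+\lambda^3)$, we have $\int g\,d\nu_N\to\int g\,d\nu$ in $L^1$. In particular, $\mu=\int\phi\,d\nu$.*

*Proof.* Extend $(I_n)$ to a two-sided i.i.d. sequence. Define $F_J$ as in Lemma 2, and let $G_J$ be its centered version. Disjoint intervals give independent variables. An overline denotes centering.

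*Step 1: the effect of a cut.* For $n,m\ge1$, put $N=n+m$ and

$$\Delta=\Delta(n,m)=F_{[1-n,m]}-F_{[1-n,0]}-F_{[1,m]}.$$

Write $\Delta=\sum_{p\ge0}\delta_p$, where $\delta_0=\Delta(1,1)$ and

$$\delta_p=\Delta(n\wedge2^p,m\wedge2^p)-\Delta(n\wedge2^{p-1},m\wedge2^{p-1}).$$

Only the terms with $2^p<2N$ can be nonzero.

For $p\geq1$, enlarge first the left interval and then the right one. Each nontrivial enlargement produces the four-term expression of Lemma 2, with $|J_2|=2^{p-1}$ and $|J|\le2^{p+1}$. Take $\theta$ affine across $J_2$, so that $|\theta_i-\theta_k|\le\pi2^{-p}|i-k|$. Minkowski's inequality gives

$$\|\delta_p\|_{L^3}\le C\epsilon_p,\qquad\epsilon_p=2^{-p}\Big(1+\sum_{j\le2^{p+1}}j^2k_j\Big).$$

This bound also holds for $p=0$, and $\sum_p\epsilon_p<\infty$ by Assumption 3. Consequently $\|\Delta\|_{L^3}\le C$, and $\mathbb E\Delta(n,n)$ has a limit, which we call $-b$.

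Define

$$\varrho(N)=\sum_{2^p<2N}(2^p/N)^{1/2}\epsilon_p .$$

Then $N^{-1/2}\le\varrho(N)\to0$, the sequence $N\varrho(N)$ is nondecreasing, and $\sum_N\varrho(N)/N<\infty$.

*Step 2: the halving tree.* Split $[1,N]$ into two halves whose sizes differ by at most one, and repeat down to singletons. There are at most $2^h$ nodes at depth $h$. Sizes decrease by a factor of at least $3/2$ along each branch. Summing branch by branch gives

$$\sum_{\text{nodes }J:\ |J|>L}|J|\,\varrho(|J|)\le CN\sum_p\epsilon_p\min(1,2^p/L)^{1/2}=:N\bar\varrho(L),\tag{14}$$

and $\bar\varrho(L)\to0$ as $L\to\infty$.

The variable $G_N$ is the sum of the centered cut terms $\bar\Delta$ over the internal nodes. Those of equal depth are independent. The Marcinkiewicz–Zygmund inequality yields $\|G_N\|_{L^3}\le C\sum_{2^h<N}2^{h/2}$, which proves (a).

For (d), stop the tree at nodes of size at most $L$. Let $D$ be the resulting block-diagonal part of $R_N$. Its operator norm is at most $LP$.

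The off-diagonal matrix $H$ removed at any node satisfies $\|H\|_3\le\|H\|_2$ and $\big\|\,\|H\|_2^2\,\big\|_{L^3}\le2\sum_jjk_j$. Those of equal depth form a direct sum. Hence

$$\big(\mathbb E\|R_N-D\|_3^3\big)^{1/3}\le C\sum_{2^h<N/L}2^{h/3}\le C(N/L)^{1/3}.$$

Weyl's inequality gives $\mathbb E\int(\lambda-LP)_+^3\,d\nu_N\le C/L$. With Proposition 1, this proves (d).

*Step 3: decorrelation.* Return to arbitrary $n,m$, and put $U=G_{[1-n,0]}+G_{[1,m]}$. Then $G_N$ has the law of $U+\bar\Delta$.

The variable $U_p=G_{[1-n,-2^p]}+G_{[2^p+1,m]}$ is independent of $\delta_p$; empty intervals contribute $0$. The difference $U-U_p$ consists of two variables $G_J$ with $|J|\le2^p$ and at most two centered cut terms. So $\|U-U_p\|_{L^3}\le C2^{p/2}$.

Write $\mathbb E[h(U)\bar\Delta]=\sum_p\mathbb E[(h(U)-h(U_p))\bar\delta_p]$. Hölder's inequality and (a) give

$$|\mathbb E[U\bar\Delta]|\le C\sqrt N\varrho(N),\qquad|\mathbb E[h(U)\bar\Delta]|\le CN\varrho(N)\quad\text{if }|h'(x)|\le|x|.\tag{15}$$

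It follows that

$$c_{n,m}:=\sigma_N^2-\sigma_n^2-\sigma_m^2=O(\sqrt N\varrho(N)),\qquad\mathbb EG_N^3-\mathbb EG_n^3-\mathbb EG_m^3=O(N\varrho(N)).$$

We now use the de Bruijn–Erdős lemma [23]. If $|x_{n+m}-x_n-x_m|\le e(n+m)$, with $e$ nondecreasing and $\sum e(N)/N^2<\infty$, then $x_N/N$ has a finite limit $x$. This defines $\mu$, $\sigma^2$ and $\kappa_\phi$. The identity

$$x_N-Nx=\sum_{k\ge0}2^{-k-1}\big(2x_{2^kN}-x_{2^{k+1}N}\big)$$

gives the stated remainders for the mean and the variance. This proves (b).

*Step 4: characteristic functions.* Put $\varphi_N=\mathbb E\,e^{itG_N}$, $\mathsf g_N=e^{-\sigma_N^2t^2/2}$ and $\mathsf r(x)=e^{itx}-1-itx+t^2x^2/2$. Then $|\mathsf r''(x)|\le|t|^3|x|$.

Expand $\mathsf r(U+\bar\Delta)$ to first order in $\bar\Delta$, and apply (15) to $h=\mathsf r'/|t|^3$. This gives

$$\varphi_N-\varphi_n\varphi_m+\tfrac12t^2c_{n,m}=O(|t|^3N\varrho(N)).$$

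For the Gaussian functions,

$$\mathsf g_N-\mathsf g_n\mathsf g_m+\tfrac12t^2c_{n,m}=O\big(t^2|c_{n,m}|\min(1,Nt^2)\big)=O(|t|^3N\varrho(N)).$$

Subtracting, we obtain

$$u_N=\varphi_n\varphi_m-\mathsf g_n\mathsf g_m+O(|t|^3N\varrho(N)).\tag{16}$$

Thus $|u_N|\le|u_n|+|u_m|+C|t|^3N\varrho(N)$. Since $u_1=0$, (14) gives $|u_N|\le CN|t|^3$.

Finally, fix $s\ne0$ and let $t=s/\sqrt N$. For a node $J$ of the tree of $[1,N]$, put $\tilde u_J=u_{|J|}/\mathsf g_{|J|}$. The denominators are bounded below by a positive constant depending on $s$. If $J$ has children $J',J''$, then (16) reads

$$\tilde u_J=\big(1+O(t^2c_{|J'|,|J''|})\big)\big(\tilde u_{J'}+\tilde u_{J''}+\tilde u_{J'}\tilde u_{J''}\big)+O\big(|t|^3|J|\varrho(|J|)\big).$$

Use $\tilde u_J=O(|J||t|^3)$, $|J|t^2\le s^2$ and $\varrho(|J|)\ge|J|^{-1/2}$. The relation simplifies to

$$\tilde u_J=\tilde u_{J'}+\tilde u_{J''}+O\big(|t|^3|J|\varrho(|J|)\big).$$

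Stop the tree at nodes of size at most $L$. By (14), the accumulated error is $O(N|t|^3\bar\varrho(L))$. The leaves have sizes in $[L/2,L]$, and at each of them $\tilde u_J=\frac16(it)^3\mathbb EG_J^3+o(|t|^3)$ as $N\to\infty$. Let $N\to\infty$, then $L\to\infty$, and use (b). We find $\tilde u_{[1,N]}/(N(it)^3)\to\kappa_\phi/6$, which completes (c). ∎

### C. Proofs for Section IV

*Proof of Proposition 2.* (a) We have $N^{-2}\operatorname{tr}R_N^2\to\sum_jw_j^2$ almost surely and boundedly. By (3),

$$\operatorname{tr}R_N^2=\iint\Big|\sum_{n\le N}e^{i(\omega-\omega')T_n}\Big|^2\operatorname{tr}[M(d\omega)M(d\omega')].$$

The expectation of $N^{-2}|\sum_ne^{iuT_n}|^2$ tends to $\mathbf 1\{\hat\tau(u)=1\}$, where $\hat\tau$ is the characteristic function of $\tau$. The set $\{\hat\tau=1\}$ is countable and contains $0$. The measure $\operatorname{tr}[M(d\omega)M(d\omega')]$ is nonnegative and dominated by $\operatorname{tr}M\otimes\operatorname{tr}M$. Hence $\sum_jw_j^2>0$ exactly when $M$ has an atom.

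(b) Restrict the density $\Sigma$ of $M_{\rm ac}$ to the set where $(1+\omega^2)\|\Sigma(\omega)\|_1\le B$. For large $B$ this gives a signal of positive power, with covariance matrices $R'_J\le R_J$.

Choose $\epsilon>0$ with $\mathbb P(I_1>\epsilon)>0$, and let $J=\{n\le N:I_n>\epsilon\}$. These instants are $\epsilon$-separated. Therefore $R'_J\le B\pi[e^{-|T_i-T_k|}]_{i,k\in J}\otimes1_d$ has bounded operator norm, while its trace is proportional to $|J|$. So $R'_J$ has at least $c|J|$ eigenvalues above $c$. By interlacing, so does $R_N$.

Almost surely, $|J|\ge cN$ for large $N$. Under Assumption 2, this bound fails with exponentially small probability. Both conclusions follow.

(c) The ergodic theorem gives $T_N\le LN$ for large $N$, for any $L>\mathbb EI_1$. Apply Lemma 1(b) to suitable multiples of the functions $\min(\lambda,x)$. Their integrals determine $\nu$. ∎

*Proof of Proposition 3.* Put $D_N=\operatorname{tr}f(R_N)$ for the H0-Signal test. The summands in (1) are independent with bounded weights, and their total variance is of order $N$.

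The Berry–Esseen theorem gives $\gamma_N=D_N+O(1)$ at level $1/2$. It also shows that the probability in (13) is at most $C(1+u)/\sqrt N$, and at least $c/\sqrt N$ once $u$ exceeds a constant. Hence

$$-\log\beta_N^{\rm s}(1/2)=D_N+\tfrac12\log N+O(1).$$

On the range of the eigenvalues, $f''\ge c$. Lemma 3, with $A=R_N\oplus R_N$ and $B=R_{2N}$, gives

$$D_{2N}-2D_N\ge c\sum_{n\le N}n\|K(nh)\|_2^2\to\infty .$$

Thus $D_N-N\xi$ cannot be bounded. ∎
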